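# Infinite no-three-in-line sets of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a set $S\subset\mathbb Z^2$ with no three collinear points such that $|S\cap[n]^2|\ge 6n/5$ for all sufficiently large $n$. This disproves a conjecture of Erde and improves Ghosal's bound $\Omega(n/\sqrt{\log n})$ to the optimal order of magnitude. We also show that $6/5$ cannot be replaced by $1.48$. The previous upper bound on this constant was $1.794$.

## 1. Introduction

For $S\subset\mathbb Z^2$ put
$$d(S)=\liminf_{n\to\infty}\frac{|S\cap[n]^2|}{n},\qquad [n]=\{1,\dots,n\}.$$
Erde [1, Problem 5] conjectured that $d(S)=0$ whenever $S$ has no three collinear points; see also Green [5, Problem 72]. Nagy, Nagy and Woodroofe [7] conjectured the opposite, on the basis of computations suggesting that $d(S)\approx0.8$ is attainable. To our knowledge, the best previous results are as follows.

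* Nagy, Nagy and Woodroofe [7] constructed a set with no three collinear points and $|S\cap[n]^2|=\Omega(n/\log^{1+\varepsilon}n)$. Ghosal [3] improved this to $\Omega(n/\sqrt{\log n})$.
* Ghosal and Goenka [4] obtained $d(S)>0$ when three points per line are allowed.
* Gábriel, Jánosik, Melján and Nádor [2] proved that $d(S)<0.897k$ if every line contains at most $k$ points of $S$.

We improve both the lower and the upper bound.

**Theorem 1.** *There is a set $S\subset\mathbb Z^2$ with no three collinear points and $d(S)>6/5$.*

**Theorem 2.** *Let $k\ge1$. If every line contains at most $k$ points of $S\subset\mathbb Z^2$, then $d(S)<0.74k$. In particular, $d(S)<1.48$ if $S$ has no three collinear points.*

A single grid $[n]^2$ contains $(3/2-o(1))n$ points with no three collinear [6]. So requiring one set to work for all $n$ costs a constant factor, and no more.

**Method and credit.** As in [3], a point at distance $r$ from the origin is chosen with probability decaying roughly like $1/r$. Our choices, however, are dependent. We visit the points in order and maintain martingale weights, which raise the probability of a point to compensate for its risk of being blocked.

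The update rule is the one used for the finite grid by Prellberg [8]. The product estimate, the moment expansions and the size-biased measure below also have counterparts there. Prellberg credits several of these ideas to a manuscript in the repository `agolkjaoi/no-three-in-line-lean`, and the integral of squared line masses to preprints of radon_spectrist.

The criterion in [8] concerns one scale. It assumes probabilities $O(1/n)$, may cancel the whole process, and controls the expected size up to $o(n)$. It does not give an infinite set. The new ingredients here are:

* local stopping rules, which let one process run through all scales;
* a variance bound strong enough to be summed over all scales;
* an explicit distribution of mass, supported on a Cantor-like set of rays, which gives every infinite line mass less than $2$.

The proofs are self-contained and need no computer. Logarithms are natural, and $f\ll g$ means $f=O(g)$.

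## 2. A criterion

The unimodular map $(i,j)\mapsto(i+j,j)$ preserves collinearity and takes the positive quadrant to
$$\Omega=\{x=(x_1,x_2)\in\mathbb Z^2:0<x_2<x_1\}.$$
We work in $\Omega$ until Section 6. The *level* of $x$ is $|x|=x_1$. There are fewer than $u$ points of level $u$. Order $\Omega$ lexicographically by $\prec$.

A *line* means a line containing at least two lattice points and meeting $\Omega$. Its *height* $m(L)$ is the sup-norm of its primitive direction vector, and $z_L$ is the first point of $\Omega\cap L$. Write $L_{xy}$ for the line through $x$ and $y$. There are $O(m)$ lines of height $m$ through any point, and
$$m(L_{xy})\le\|x-y\|_\infty<\max(|x|,|y|).\tag{1}$$

**Theorem 3.** *Let $0<\varepsilon<1/10$ and $K\ge1$. Let $V\subset\Omega$ and $p:V\to(0,\infty)$, and write $p(A)=\sum_{x\in A\cap V}p(x)$. Suppose that:*

* **(A1)** *$p(x)\le K/|x|$ for all $x\in V$.*
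* **(A2)** *Every line $L$, of height $m$, satisfies*
$$p(L)\le2-\varepsilon\qquad\text{and}\qquad p(L)\le K\Big(\frac{\log 2m}{m}+\frac1{|z_L|}\Big).$$
* **(A3)** *If $x\in V$, $z\in\Omega$ and $|z|\le|x|^{1/5}$, then $m(L_{xz})\ge|x|^{1/2}$.*
* **(A4)** *For all $x\in V$,*
$$R_p(x):=\sum_{\substack{z,y\in V,\ z\prec y\prec x\\ z,y,x\ \mathrm{collinear}}}p(z)p(y)\le(1-\varepsilon)\log|x|.$$

*Then there is a random set $S\subset V$ with no three collinear points such that, for every $n\ge2$ and every set $B$ of points of level at most $n$,*
$$\mathbb E\big(|S\cap B|-p(B)\big)^2\ll_{\varepsilon,K}\frac{n^2}{\log^2n}.$$

The proof occupies the rest of this section and Sections 3 and 4. Implied constants there may depend on $\varepsilon$ and $K$.

Call the elements of $V$ *sites*. The hypotheses survive the deletion of sites, and deleting boundedly many changes $p(B)$ by $O(1)$. We may therefore assume that all sites have level at least a sufficiently large constant $n_0(\varepsilon,K)$.

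Put $\eta=\varepsilon/100$ and $\lambda_{xy}=p(L_{xy})$. A line is *heavy* if $p(L)>1/2$ and *light* otherwise. For a site $x$, and a site $y\prec x$, define
$$\mathcal L(x)=\{L_{ux}:u\in V,\ u\prec x\},\qquad U(x)=\{u\in V:u\prec x,\ |u|>|x|^{1/5}\},$$
$$U(x,y)=\{u\in U(x):u\prec y,\ u\notin L_{xy}\}.$$

**Lemma 4.** *Let $x$ be a site of level $n$, and put $\tau=n^{-10\eta}$.*

**(a)** *We have $\sum_{L\in\mathcal L(x)}p(L)^2\ll\log^3n$ and $\sum_{L\in\mathcal L(x)}p(L)^3\ll1$.*

**(b)** *If $z$ is a site with $|z|\le n^{1/5}$, then $L=L_{xz}$ is light, $z=z_L$, and $p(L\cap U(x))\ll n^{-1/2}\log n$.*

**(c)** *Let $y\prec x$ be a site and let $U=U(x,y)$. For all lines $L\ni x$ and $L'\ni y$, each of the sums*
$$\sum_{u\in U\cap L}p(u)\lambda_{uy},\qquad \sum_{u\in U\cap L'}p(u)\lambda_{ux},\qquad \sum_{u\in U}p(u)\lambda_{ux}\lambda_{uy}$$
*is $O(\tau)$.*

*Proof.* (a) The lines of $\mathcal L(x)$ have height at most $n$. Their first points precede $x$ and are therefore distinct. By (A2), for $j=2,3$,
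$$\sum_{L\in\mathcal L(x)}p(L)^j\ll\sum_{m\le n}m\Big(\frac{\log2m}{m}\Big)^j+\sum_{u\le n}u^{1-j}.$$
Both claims follow.

(b) By (A3) and (1), every other point of $\Omega\cap L$ has level greater than $n^{1/2}$. Hence $z=z_L$, and the $j$th point after $z$ has level greater than $jn^{1/2}$. This gives the last claim. Since $|z_L|\ge n_0$ and $m(L)\ge n_0^{1/2}$, the line is light by (A2).

(c) Note that $\tau\ge n^{-1/100}$. A line either has at most one point on each level or lies within one level. In both cases $\sum_{u\in U\cap L}p(u)^2\ll n^{-1/5}$. The lines $L_{uy}$ with $u\in U\cap L$ are distinct members of $\mathcal L(y)$. By Cauchy–Schwarz and (a), the first sum is $O(n^{-1/10}\log^{3/2}n)$. The second is bounded in the same way.

For the third sum put $\theta=n^{-2/25}$. The pair $(L_{ux},L_{uy})$ determines $u\in U$. So by (a) the terms with $\lambda_{ux},\lambda_{uy}>\theta$ contribute
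$$\ll n^{-1/5}(\theta^{-1}\log^3n)^2=n^{-1/25}\log^6n.$$
By Cauchy–Schwarz, the terms with $\lambda_{ux}\le\theta$ contribute at most
$$\Big(\sum_{L\in\mathcal L(x),\ p(L)\le\theta}p(L)^3\Big)^{1/2}\Big(\sum_{L\in\mathcal L(y)}p(L)^3\Big)^{1/2}\ll n^{-1/25}\log^{3/2}n.$$
The same bound holds for the terms with $\lambda_{uy}\le\theta$. ∎

## 3. The process

### Definition

Visit the sites in the order $\prec$. Initially every site $x$ is *live* and has weight $p(x)$. A site may later be *frozen*. It then stays frozen, and its weight no longer changes.

At step $v$, let $P_v$ be the current weight of $v$ if $v$ is live, and let $P_v=0$ otherwise. Select $v$ with conditional probability $P_v$, and let $\xi_v$ be the indicator of selection. For a line $L\ni v$ put
$$\alpha(v,L)=\begin{cases}1&\text{if a site of $L$ preceding $v$ was selected},\\ 1/2&\text{if not, and $L$ is heavy},\\ 0&\text{otherwise.}\end{cases}$$
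For a site $x\succ v$ write $\alpha_{vx}=\alpha(v,L_{vx})$. Let $\beta_{vx}=\alpha_{vx}$ if $x$ is live at the start of step $v$, and let $\beta_{vx}=0$ otherwise. Multiply the weight of $x$ by
$$r_{vx}=\frac{1-\beta_{vx}\xi_v}{1-\beta_{vx}P_v}.$$
Given the earlier steps, this factor has mean $1$.

To state the freezing rules, define for sites $y\prec x$ and lines $L\in\mathcal L(x)$
$$Q_{xy}=\sum_{u\in U(x,y)}P_u\alpha_{ux}\alpha_{uy},\qquad G_{xL}=\sum_{u\in L\cap U(x)}P_u\alpha_{ux},$$
$$\gamma_{xL}=\begin{cases}|x|^{-\eta}&\text{if }p(L)\le|x|^{-2\eta},\\ \log(4/\varepsilon)&\text{otherwise.}\end{cases}$$
At the end of step $v$, freeze each live site $x\succ v$ for which one of the following holds.

* **(F0)** Its weight is $0$.
* **(F1)** For some site $y\prec x$, the part of $Q_{xy}$ with $u\preceq v$ exceeds $|x|^{-\eta}$.
* **(F2)** For some $L\in\mathcal L(x)$, the part of $G_{xL}$ with $u\preceq v$ exceeds $\gamma_{xL}$.
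* **(F3)** Its weight exceeds $|x|^{-\varepsilon/2}$.

By (A1) and (F3) we have $P_v\le|v|^{-\varepsilon/2}\le1/4$, so the process is well defined. Let $S$ be the set of selected sites. A second selection on a line sets the weight of every later live site on that line to zero. Thus **$S$ has no three collinear points**.

By Lemma 4(b),
$$\alpha_{vx}\ne0\quad\Longrightarrow\quad v\in U(x)\quad\Longrightarrow\quad P_v\le|x|^{-10\eta}.\tag{2}$$
So the sums in (F1) and (F2) increase by at most $|x|^{-10\eta}$ in one step. It follows that, in every outcome,
$$\sum_{v\prec y,\ v\notin L_{xy}}P_v\beta_{vx}\beta_{vy}\le2|x|^{-\eta},\qquad \sum_{v\prec x,\ v\in L}P_v\beta_{vx}\le2\gamma_{xL}\tag{3}$$
for all sites $y\prec x$ and all $L\in\mathcal L(x)$.

### Products of weights

Let $L$ be a line through the site $x$, or the empty set, and put $\alpha(x,\varnothing)=0$. Define
$$W_x^L=p(x)\prod_{v\prec x,\ v\notin L}r_{vx},\qquad X_x^L=\begin{cases}\xi_x&\text{if }P_x>0\text{ and }\alpha(x,L)=0,\\ W_x^L&\text{otherwise.}\end{cases}$$
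Write $W_x=W_x^\varnothing$ for the final weight of $x$. Then $\mathbb EW_x=p(x)$.

In the first case of the definition of $X_x^L$, all omitted factors equal $1$. So in that case $W_x^L=P_x$ and $X_x^L=W_x^L\cdot\xi_x/P_x$. We also have
$$P_x\le W_x,\qquad \xi_x\le X_x^\varnothing,\qquad W_x^L\le4|x|^{-\varepsilon/2},\qquad X_x^L\le1.\tag{4}$$
Only the third inequality needs comment. As long as $x$ is live, its weight lies in $(0,|x|^{-\varepsilon/2}]$. The product of the factors from $L$ is then at least $1/2$, since only the first selection on a heavy line gives a factor in $(0,1)$. The step at which $x$ freezes contributes a factor of at most $2$.

**Lemma 5.** *Let $F$ be a set of at most $k$ sites, and put $p_F=\prod_{x\in F}p(x)$. For each $x\in F$ fix $\ell(x)$, either a line through $x$ or $\varnothing$, and fix a choice $M_x\in\{W_x^{\ell(x)},X_x^{\ell(x)}\}$. Call a pair $y\prec x$ in $F$* tame *if $L_{xy}\in\{\ell(x),\ell(y)\}$ or $\lambda_{xy}\le|x|^{-2\eta}$.*

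**(a)** *We have $\mathbb E\prod_{x\in F}M_x\ll_k p_F$.*

**(b)** *If all pairs are tame and all levels in $F$ are at least $N$, then $\mathbb E\prod_{x\in F}M_x\le(1+O_k(N^{-\eta}))p_F$.*

**(c)** *For sites $y\prec x$ on a line $L$ we have $\mathbb E[W_xW_y^L]\ge p(x)p(y)$. If $z\prec y$ is a further site on $L$, then $\mathbb E[W_xW_y^LX_z^L]\ge p(x)p(y)p(z)$.*

*Proof.* Group the factors by steps. With $F_v=\{x\in F:x\succ v,\ v\notin\ell(x)\}$,
$$\prod_{x\in F}M_x=p_F\prod_v\Pi_v,\qquad \Pi_v=s_v\prod_{x\in F_v}r_{vx},$$
where $v$ runs up to the last element of $F$. Here $s_v$ is either $1$ or $\xi_v/P_v$. The second alternative occurs only if $v\in F$ and $M_v$ is an $X$-variable. Which alternative applies is known before step $v$.

If $s_v=\xi_v/P_v$, the conditional mean of $\Pi_v$ is
$$\prod_{x\in F_v}\frac{1-\beta_{vx}}{1-\beta_{vx}P_v}\le1.$$
If $s_v=1$, write $r_{vx}=1-c_x(\xi_v-P_v)$, where $c_x=\beta_{vx}/(1-\beta_{vx}P_v)\le2\beta_{vx}$, and expand the product. The linear terms have conditional mean zero. For $j\ge2$, the conditional mean of $|\xi_v-P_v|^j$ is at most $P_v$.

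In both cases, therefore, the conditional mean of $\Pi_v$ is at most $\exp(C_kT_v)$, where
$$T_v=P_v\sum_{x,y\in F_v,\ y\prec x}\beta_{vx}\beta_{vy}.$$
Since $T_v$ is known before step $v$, we get
$$\mathbb E\prod_v\Pi_ve^{-C_kT_v}\le1.$$
By (3), in every outcome each pair $y\prec x$ contributes $O(1)$ to $\sum_vT_v$, and a tame pair contributes at most $4|x|^{-\eta}$. This proves (a) and (b).

For (c), consider first a step $v\in L$. The only possible nonconstant factors are $r_{vx}$ and, when $v=z$, the factor $s_z$. If $s_z=\xi_z/P_z$, then $\alpha(z,L)=0$ and so $r_{zx}=1$. Thus $\Pi_v$ has conditional mean $1$.

At a step $v\notin L$, the factors are nonnegative nonincreasing functions of $\xi_v$, each of conditional mean $1$. Such functions are positively correlated, so $\Pi_v$ has conditional mean at least $1$. This proves (c). ∎

## 4. Freezing is rare

For a site $x$, define a probability measure by $\mathbb P_x(A)=\mathbb E[W_x\mathbf 1_A]/p(x)$, with expectation $\mathbb E_x$. Then
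$$\mathbb P(x\in S)=\mathbb EP_x=p(x)\,\mathbb P_x(x\text{ is never frozen}).\tag{5}$$

**Proposition 6.** *For every site $x$ we have $\mathbb P_x(x\text{ is frozen})\ll(\log|x|)^{-2}$.*

*Proof.* Put $n=|x|$, $\tau=n^{-10\eta}$ and $k=\lceil3/\eta\rceil$. Freezing by (F0) has $\mathbb P_x$-probability zero.

We repeatedly use the following *moment rule*. Consider a product of boundedly many variables $P_u,W_u^L,\xi_u,X_u^L$, at sites $u\prec x$, where the first two kinds occur only for $u\in U(x)$. Keep the first variable at each site. Using (4), bound each later $P_u$ or $W_u^L$ at that site by $4\tau$, and each later $\xi_u$ or $X_u^L$ by $1$. By (4) and Lemma 5(a), the product of the kept variables has $\mathbb E_x$-expectation $O(\prod p(u))$, the product being over the distinct sites.

**Step 1: rule (F1).** Fix a site $y\prec x$. For $u\in U(x,y)$ and $w\in\{x,y\}$,
$$\alpha_{uw}\le2\lambda_{uw}+\sum_{s\in L_{uw},\ s\prec u}\xi_s.$$
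Insert these bounds into $Q_{xy}^k$ and expand. Each term consists of $k$ groups. A group contains a variable $P_u$ and at most one variable $\xi_s$ from each of $L_{ux}$ and $L_{uy}$. The sites within a group are distinct and precede $y$.

Suppose that the preceding groups use the set of sites $F$, so that $|F|\le3k$. Under the moment rule, the sum over all choices of the next group contributes at most
$$\sum_{u\in U(x,y)}\big(p(u)+4\tau\mathbf 1_{u\in F}\big)\big(3\lambda_{ux}+|F\cap L_{ux}|\big)\big(3\lambda_{uy}+|F\cap L_{uy}|\big).$$
This is $O(\tau)$, for the following reasons.

* The terms containing $\mathbf 1_{u\in F}$ contribute $O(\tau)$.
* There are at most $|F|^2$ sites $u$ for which both lines meet $F$, and each has $p(u)\ll n^{-1/5}$.
* The remaining terms are covered by Lemma 4(c), since at most $|F|$ lines through each of $x$ and $y$ meet $F$.

Hence $\mathbb E_xQ_{xy}^k\ll\tau^k$, and $\mathbb P_x(Q_{xy}>n^{-\eta})\ll n^{-3}$ by Markov's inequality. There are fewer than $n^2$ choices of $y$. So freezing by (F1) has $\mathbb P_x$-probability $O(1/n)$.

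**Step 2: rule (F2).** For $L\in\mathcal L(x)$ put
$$Z_L=\sum_{u\in L\cap U(x)}W_u^L,\qquad \mu_L=p(L\cap U(x)).$$
If $p(L)\le n^{-2\eta}$, the moment rule gives $\mathbb E_xZ_L^k\ll(p(L)+\tau)^k\ll n^{-2\eta k}$. Thus
$$\mathbb P_x(Z_L>n^{-\eta}/2)\ll n^{-3}.$$

Suppose instead that $p(L)>n^{-2\eta}$. Lemma 5(c) gives $\mathbb E_xZ_L\ge\mu_L$. Lemma 5(b), with the moment rule for the diagonal terms, gives
$$\mathbb E_xZ_L^2\le(1+O(n^{-\eta/5}))\mu_L^2+O(\tau\mu_L).$$
Hence $\mathbb E_x(Z_L-\mu_L)^2\ll n^{-\eta/5}p(L)^2$.

Let $\mathcal G$ be the event that every $L\in\mathcal L(x)$ satisfies $Z_L\le p(L)+\varepsilon/8$, and also satisfies $Z_L\le n^{-\eta}/2$ if $p(L)\le n^{-2\eta}$. Chebyshev's inequality, a union bound and Lemma 4(a) give
$$\mathbb P_x(\mathcal G^c)\ll n^{-\eta/5}\log^3n.$$

For $u\preceq x$ define
$$D_L(u)=\prod_{v\in L,\ v\prec u}\big(1-\alpha(v,L)P_v\big),\qquad D_L=D_L(x).$$
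Telescoping and using (2),
$$1-D_L=\sum_{u\in L\cap U(x)}\alpha(u,L)P_uD_L(u).$$
If $P_u>0$, then $u$ was never frozen, and so the term indexed by $u$ equals
$$W_u^L\cdot\alpha(u,L)\prod_{v\in L,\ v\prec u}\big(1-\alpha(v,L)\xi_v\big).$$
On a heavy line the coefficient of $W_u^L$ is at most $1/2$: either $\alpha(u,L)=1/2$, or the first selection on $L$ contributes a factor $1/2$. On a light line the coefficient is at most $1$, and it vanishes unless a site of $L$ preceding $u$ was selected. Therefore
$$1-D_L\le Z_L/2\quad(L\text{ heavy}),\qquad 1-D_L\le\sum_{u\in L\cap U(x),\ u\succ z}W_u^L\le Z_L\quad(L\text{ light}).\tag{6}$$
Here $z$ is the first selected site on $L$, and the sum is empty if no site of $L$ preceding $x$ is selected.

On $\mathcal G$, (6) and (A2) give $D_L\ge\varepsilon/4$ for every $L\in\mathcal L(x)$. They also give $D_L\ge1-n^{-\eta}/2$ when $p(L)\le n^{-2\eta}$. Hence
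$$G_{xL}\le-\log D_L\le\gamma_{xL}.$$
So (F2) never applies to $x$ on $\mathcal G$.

**Step 3: rule (F3).** Put
$$Y_L=\sum_{\substack{z,y\in L\cap U(x)\\ z\prec y}}X_z^LW_y^L,\qquad Y=\sum_{L\in\mathcal L(x)}Y_L.$$
Let $Y_0$ be the sum of $Z_L$ over the at most $n^{2/5}$ lines joining $x$ to a site of level at most $n^{1/5}$. By Lemmas 4(b) and 5(a),
$$\mathbb P_x(Y_0>1)\le\mathbb E_xY_0\ll n^{-1/10}\log n.$$
The first selected site $z$ on a light line $L$ has $X_z^L=1$. So (6) gives
$$\sum_{L\in\mathcal L(x),\ L\text{ light}}(1-D_L)\le Y+Y_0.$$

Assume that $\mathcal G$ holds and $Y_0\le1$. By Lemma 4(a), only $O(1)$ lines of $\mathcal L(x)$ have $p(L)>\varepsilon/8$, and each of them has $-\log D_L=O(1)$. Every other line has $D_L\ge1-\varepsilon/4$, and hence $-\log D_L\le(1-D_L)/(1-\varepsilon/4)$. Thus
$$\log\frac{W_x}{p(x)}\le-\sum_{L\in\mathcal L(x)}\log D_L\le\frac{Y}{1-\varepsilon/4}+O(1).$$
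If $x$ is frozen by (F3), the left side is at least $(1-\varepsilon/2)\log n-O(1)$. In that case
$$Y\ge(1-3\varepsilon/4)\log n-O(1).\tag{7}$$

Let $\mu$ be the sum of $p(z)p(y)$ over the pairs occurring in $Y$. By (A4), $\mu\le(1-\varepsilon)\log n$. We claim that
$$\mathbb E_x(Y-\mu)^2\ll1.\tag{8}$$
By Chebyshev's inequality, (7) then has $\mathbb P_x$-probability $O(\log^{-2}n)$, which proves the proposition.

Lemma 5(c) gives $\mathbb E_xY\ge\mu$. So it suffices to prove $\mathbb E_xY^2\le\mu^2+O(1)$. Expand $Y^2$ as a sum over two pairs $(z,y)$ and $(z',y')$.

*Both pairs on the same line $L$.* Apply the moment rule in the order $z,y,y',z'$. This gives $\mathbb E_xY_L^2\ll p(L)^2(p(L)+\tau)$. The sum over $L$ is $O(1)$ by Lemma 4(a).

*Different lines, with all pairs among $x,z,y,z',y'$ tame.* These five sites are distinct. By Lemma 5(b), such terms contribute at most $(1+O(n^{-\eta/5}))\mu^2=\mu^2+O(1)$.

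*Different lines, with some pair $u\prec v$ not tame.* Pairs containing $x$ are tame, as are $(z,y)$ and $(z',y')$. So $u$ and $v$ lie on different lines through $x$. Thus $u\in U(x,v)$, and $\lambda_{uv}>n^{-2\eta}$. The other two sites lie on $L_{ux}$ and $L_{vx}$. By Lemmas 5(a), 4(c) and 4(a), these terms contribute
$$\ll\sum_{v\prec x}p(v)\lambda_{vx}\sum_{u\in U(x,v)}p(u)\lambda_{ux}\cdot n^{2\eta}\lambda_{uv}\ll n^{2\eta}\tau\log^3n\ll1.$$
This proves (8). ∎

*Proof of Theorem 3.* The levels up to $\sqrt n$ contribute $O(\sqrt n)$ to $p(B)$. They also contribute $O(\sqrt n)$ to $|S\cap B|$, since each level contains at most two points of $S$. So we may assume that $B$ consists of sites with levels in $(\sqrt n,n]$. Note that $p(B)\le Kn$.

By (5) and Proposition 6,
$$\mathbb E|S\cap B|\ge\big(1-O(\log^{-2}n)\big)p(B).$$
For the second moment use $\xi_x\xi_y\le X_x^\varnothing X_y^\varnothing$. For fixed $x\in B$, the sites $y\prec x$ that form a non-tame pair with $x$ have total mass at most
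$$n^{2\eta}\sum_{L\in\mathcal L(x)}p(L)^2\ll n^{2\eta}\log^3n.$$
Lemma 5 now gives
$$\mathbb E|S\cap B|^2\le p(B)+\big(1+O(n^{-\eta/2})\big)p(B)^2+O(n^{1+2\eta}\log^3n).$$
Combining the two moment estimates proves the theorem. ∎

## 5. Proof of Theorem 1

For $x\in\Omega$ put $t(x)=x_2/x_1$, and let $\omega(t)=1/\max(t,1-t)$. The square $[n]^2$ corresponds to
$$B_n=\{x\in\Omega:|x|\le n\,\omega(t(x))\},$$
whose points have level at most $2n$.

We give mass $h/|x|$ to the points with $t(x)$ in a suitable set $\Gamma$. The first lemma shows that (A4) essentially reduces to $h^2|\Gamma|<1$, where $|\Gamma|$ denotes Lebesgue measure. Call a subset of $\Omega$ *negligible* if it has $o(N^2)$ points with level in $(N,2N]$.

### 5.1. Collinear pairs

**Lemma 7.** *Let $h>0$, let $\Gamma\subset(0,1)$ be a finite union of intervals, and put $q(x)=h\mathbf 1_\Gamma(t(x))/|x|$. Define $R_q$ as in (A4), summing over $\Omega$. Then, as $|x|\to\infty$ outside a negligible set,*
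$$R_q(x)\le\big(h^2|\Gamma|+o(1)\big)\log|x|.$$

*Proof.* Constants may depend on $h$ and $\Gamma$. Let $N<n=|x|\le2N$, where $N$ is a large power of $2$. Put $t=t(x)$ and $\theta=(\log N)^{-1/2}$. Write $R_q(x)=R'(x)+R''(x)$, where $R'$ consists of the pairs $z\prec y$ with $|z|\le\theta n$.

For such a point $z$, consecutive lattice points on $L_{xz}$ differ in level by
$$b=\frac{n-|z|}{\gcd(x-z)},$$
where $\gcd(x-z)$ is the greatest common divisor of the two coordinates. The points strictly between $z$ and $x$ have mass at most $(h/b)\log(n/|z|)$. Hence
$$R'(x)\ll\frac1N\sum_{|z|\le2\theta N}\frac{\gcd(x-z)}{|z|}\log\frac{2N}{|z|}.$$
The sum of $\gcd(v)$ over nonzero integer vectors $v\in[-2N,2N]^2$ is $\ll\sum_{d\le2N}d(N/d)^2\ll N^2\log N$. Therefore
$$\sum_{N<|x|\le2N}R'(x)\ll N^2\,\theta\log(1/\theta)\log N.$$
It follows that $R'(x)\le(\log N)^{3/4}$ outside a negligible set.

We now bound $R''(x)$ for every $x$. The line of constant level contributes $O(1)$. Every other relevant line $L$ has a primitive direction $(b,a)$ with $1\le b\le n$. Put $\sigma=a/b$. The real point of $L$ with first coordinate $u$ has coordinate ratio
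$$s(u)=\sigma+(t-\sigma)n/u.$$
Let $A_+=|\Gamma\cap(t,1)|$ and $A_-=|\Gamma\cap(0,t)|$. If $\sigma<t$, then
$$\int_0^n\mathbf 1_\Gamma(s(u))\frac{du}u=\int_{\Gamma\cap(t,1)}\frac{ds}{s-\sigma}\le\log\Big(1+\frac{A_+}{t-\sigma}\Big),$$
because $1/(s-\sigma)$ is decreasing. If $\sigma>t$, the same argument gives the bound $\log(1+A_-/(\sigma-t))$.

For real $\sigma\neq t$, let $g(\sigma)$ be the minimum of the relevant bound and $\log(1/\theta)$. Put $g(t)=\log(1/\theta)$. Since
$$\int_0^\infty\log^2(1+1/s)\,ds=\int_0^\infty\frac{2v\,dv}{e^v-1}=\frac{\pi^2}3,$$
we have
$$\int_{\mathbb R}g^2\le\frac{\pi^2}3(A_++A_-)=\frac{\pi^2}3|\Gamma|.\tag{9}$$

Let $q_L$ be the mass on $L$ at levels in $(\theta n,n)$. The condition $s(u)\in\Gamma$ defines $O(1)$ intervals of values of $u$. Comparing sums with integrals gives
$$q_L\le\frac{hg(\sigma)}b+\delta,\qquad\text{where }\delta=O\Big(\frac1{\theta n}\Big)$$
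is positive and independent of $L$. Considering the cases $q_L\le\delta$ and $q_L>\delta$ shows that $q_L^2\le h^2g(\sigma)^2/b^2+2\delta q_L$. Since $\sum_Lq_L\le hn$,
$$R''(x)\le\frac{h^2}2\sum_{b\le n}\frac1{b^2}\sum_{\substack{a\in\mathbb Z\\ \gcd(a,b)=1}}g(a/b)^2+O(1/\theta).\tag{10}$$

The function $g^2$ is nondecreasing and then nonincreasing, with maximum $M=\log^2(1/\theta)$. Hence $\sum_{a\in\mathbb Z}g(a/r)^2=r\int g^2+O(M)$ for every $r\ge1$. By Möbius inversion, the inner sum in (10) is
$$\varphi(b)\int g^2+O\Big(M\sum_{d\mid b}1\Big),$$
where $\varphi$ is Euler's function. The error terms contribute $O(M)$ to (10). Finally,
$$\sum_{b\le n}\frac{\varphi(b)}{b^2}=\frac6{\pi^2}\log n+O(1).$$
Together with (9), this gives $R''(x)\le h^2|\Gamma|\log n+O(\sqrt{\log n})$. ∎

### 5.2. The set of rays

A line whose rational slope lies in the interior of $\Gamma$ has infinite $q$-mass. We therefore cut a gap around each rational slope. Fix
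$$h=\tfrac54,\qquad I=\big[\tfrac4{25},\tfrac{21}{25}\big],\qquad \kappa=0.202,\qquad b_0=10^5,\qquad \varepsilon=10^{-4}.$$
For each reduced fraction $\sigma=a/b\in I$ define
$$J_\sigma=\sigma+\delta_b(I-\sigma),\qquad \delta_b=\begin{cases}\kappa^b&\text{if }b\le b_0,\\ b^{-3}&\text{if }b>b_0.\end{cases}$$
This is a subinterval of $I$ of length $0.68\,\delta_b$ containing $\sigma$. Let
$$\Gamma=I\setminus\bigcup_{a/b\in I,\ b\le b_0}J_{a/b}.$$
The set $\Gamma$ is a finite union of intervals and is symmetric under $t\mapsto1-t$.

**Lemma 8.** *We have*
$$h^2|\Gamma|\le0.9996,\qquad \int_\Gamma\frac{dt}t<1.59,\qquad h\int_\Gamma\omega>1.2001.$$

*Proof.* We have $J_{1/2}\subset(0.48,0.52)$, $J_{1/3}\subset(0.33,0.34)$ and $J_{1/4}\subset(0.249,0.251)$. So the five gaps with $b\le4$ are disjoint. Since $\kappa>0.2$,
$$h^2|\Gamma|\le\tfrac{25}{16}\cdot0.68\,(1-0.04-0.016-0.0032)=0.9996.$$
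Removing only $J_{1/2}$ and $J_{1/3}$ gives
$$\int_\Gamma\frac{dt}t\le\log\frac{21}4-\frac{0.0277}{0.52}-\frac{0.0056}{0.34}<1.59.$$
Finally, $\int_I\omega=2\log1.68>1.03758$. The integrals of $\omega$ over the gaps are bounded as follows.

| Denominator | Upper bound |
|---|---|
| $b=2$ | $2\log(1+0.68\kappa^2)<0.0548$ |
| $b=3$ | $2\cdot0.68\kappa^3\cdot1.52<0.0171$ |
| $b=4$ | $2\cdot0.68\kappa^4\cdot1.34<0.0031$ |
| $5\le b\le b_0$ | $2\cdot0.68\sum_{b\ge5}(b-1)\kappa^b<0.0025$ |

These bounds sum to $0.0775$. Hence $h\int_\Gamma\omega>\frac54\cdot0.96008=1.2001$. ∎

Let $q$ be as in Lemma 7, and let $n_1$ be a sufficiently large constant. Let $V$ be the set of $x\in\Omega$ such that:

1. $|x|\ge n_1$ and $t(x)\in\Gamma$;
2. $t(x)\notin J_{a/b}$ for all reduced $a/b\in I$ with $b_0<b\le|x|^{1/4}$;
3. $m(L_{xz})\ge|x|^{1/2}$ for all $z\in\Omega$ with $|z|\le|x|^{1/5}$;
4. $R_q(x)\le(1-\varepsilon)\log|x|$.

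Put $p(x)=h/|x|$ on $V$. Then (A1), (A3) and (A4) hold by construction.

**Lemma 9.** *We have $\liminf_{n\to\infty} p(B_n)/n>6/5$.*

*Proof.* In the coordinates $(u,t)=(x_1,x_2/x_1)$, the area element is $u\,du\,dt$. The levels below $\delta n$ have $q$-mass at most $h\delta n$, for any $\delta>0$. A Riemann sum therefore gives
$$q(B_n)=\Big(h\int_\Gamma\omega+o(1)\Big)n.$$

At level $u$, condition 2 removes at most
$$\sum_{b_0<b\le u^{1/4}}b\,(ub^{-3}+1)\le u/b_0+\sqrt u$$
points. So it costs mass at most $2hn/b_0+O(\sqrt n)$ in $B_n$.

The number of points with level in $(N,2N]$ that fail condition 3 is
$$\ll N^{2/5}\sum_{m\le\sqrt{2N}}m\cdot\frac Nm\ll N^{19/10}.$$
The points that fail condition 4 form a negligible set by Lemmas 7 and 8. Summing over dyadic ranges shows that a negligible set has $q$-mass $o(n)$ in $B_n$. Hence
$$\liminf_{n\to\infty} p(B_n)/n\ge1.2001-2h/b_0>6/5.\qquad∎$$

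**Lemma 10.** *If $n_1$ is sufficiently large, then (A2) holds for some $K$.*

*Proof.* For lines of bounded height, the second bound in (A2) follows from the first by enlarging $K$. A line of constant level has height $1$ and mass less than $h$.

Let $L$ be any other line meeting $V$. Let $(b,a)$ be its primitive direction, with $b\ge1$, and put $\sigma=a/b$. Along $L$ we have $t(x)-\sigma=c/|x|$ for a constant $c$. Let $u_0\ge\max(n_1,|z_L|)$ be the least level of a site on $L$.

The levels on $L$ lie in a progression of difference $b$. So a set of sites on $L$ whose levels differ by a factor of at most $\rho$ has mass at most
$$\frac h{u_0}+\frac hb\log\rho.\tag{11}$$

*Case 1: $\sigma\in I$ and $b\le b_0$.* The height is bounded. All sites on $L$ have $t(x)\in I\setminus J_\sigma$, on the same side of $\sigma$. So (11) applies with $\rho=\kappa^{-b}$. This suffices, because $h\log(1/\kappa)<1.9994$.

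*Case 2: $\sigma\in I$ and $b>b_0$.* Here $m(L)=b$. Apply (11) with $\rho=b^4$ to the sites of level below $b^4$. By condition 2, it applies with $\rho=b^3$ to the other sites. Thus
$$p(L)\le\frac{2h}{u_0}+\frac{7h\log b}b,$$
which gives both bounds.

*Case 3: $\sigma\in\{0,1\}$.* The height is $1$. Apply (11) to each interval of $\Gamma$. By symmetry and Lemma 8,
$$p(L)\le h\int_\Gamma\frac{dt}t+O(1/n_1)<1.99.$$

*Case 4: $\sigma\notin I\cup\{0,1\}$.* The distance $\Delta$ from $\sigma$ to $I$ is at least $1/(25b)$. So (11) applies with
$$\rho=1+0.68/\Delta\le1+17b.$$
If $b\ge3$, then $(h/b)\log\rho\le\frac5{12}\log52<1.7$. If $b\le2$, then $\Delta>1/2$ and $(h/b)\log\rho<h\log3<1.7$. This gives the first bound.

If $|a|\le2b$, the second bound follows from $\rho\le1+17b$. If $|a|>2b$, then $\Delta\ge|\sigma|/2$, and so $(h/b)\log\rho\le2h/|a|=2h/m(L)$. ∎

### 5.3. All scales at once

Let $S$ be the random set given by Theorem 3, and put $n_j=\lceil\exp(j^{2/3})\rceil$. Then
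$$\mathbb E\sum_{j\ge1}\left(\frac{|S\cap B_{n_j}|-p(B_{n_j})}{n_j}\right)^2\ll\sum_{j\ge1}j^{-4/3}<\infty.$$
So almost surely $|S\cap B_{n_j}|=p(B_{n_j})+o(n_j)$. The sets $B_n$ increase with $n$, and $n_{j+1}/n_j\to1$. By Lemma 9, almost surely
$$\liminf_{n\to\infty}\frac{|S\cap B_n|}n>\frac65.$$
Undoing the change of coordinates proves Theorem 1. ∎

## 6. Proof of Theorem 2

We return to the original coordinates $(i,j)$. A fixed nonzero integer linear form $f$ takes each value at most $k$ times on $S$. Hence
$$\sum_{x\in S\cap[N]^2,\ f(x)>0}\frac1{f(x)}\le k\log N+O_{k,f}(1).\tag{12}$$
Add these inequalities for the following eight forms, with the indicated weights. The total weight is $144$.

| Forms | Weight of each |
|---|---|
| $i,\quad j$ | $45$ |
| $i-j,\quad j-i$ | $20$ |
| $2i-j,\quad 2j-i$ | $6$ |
| $i-2j,\quad j-2i$ | $1$ |

Discard the at most $3k$ points of $S$ on the lines $i=j$, $i=2j$ and $j=2i$. This does not change $d(S)$. A remaining point of $S\cap[N]^2$, with $t=\min(i,j)/\max(i,j)$, contributes $\Psi(t)/\max(i,j)$ to the weighted sum, where
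$$\Psi(t)=45+\frac{45}t+\frac{20}{1-t}+\frac6{2-t}+\begin{cases}1/(1-2t)&\text{if }0<t<1/2,\\ 6/(2t-1)&\text{if }1/2<t<1.\end{cases}$$
The function $\Psi$ is convex on each of these two intervals. We claim that $\Psi>194.6$ on both.

On $(1/2,1)$ we have $\Psi(2/3)=195$, $\Psi'(2/3)=-25.875$ and $\Psi'(0.68)>0$. So the minimum is attained in $[2/3,0.68]$, and it is at least $195-25.875/75>194.6$.

On $(0,1/2)$ we have $\Psi(4/9)>195.1$ and $0<\Psi'(4/9)<1.5$. The tangent at $4/9$ gives $\Psi(t)>194.8$ for $t\ge1/4$. For $t<1/4$ we have $\Psi(t)>225$. This proves the claim.

By partial summation,
$$\sum_{(i,j)\in S\cap[N]^2}\frac1{\max(i,j)}\ge\sum_{n<N}\frac{|S\cap[n]^2|}{n(n+1)}\ge\big(d(S)-o(1)\big)\log N.$$
Comparing this with the weighted sum of the inequalities (12) gives $194.6\,d(S)\le144k$. Hence $d(S)<0.74k$. ∎
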